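# A unitary regularization without quadratic divergence and nonperturbative constraints on the Higgs boson mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coefficient of the one-loop quadratic divergence of the Higgs mass depends on the regularization, and scale symmetry has been used to set it to zero. Cutoff functions that realize this choice must change sign, and they define only a perturbation series. We show that in the scalar sector of the Standard Model the choice is realized at all orders by one local, unitary lattice action, in which the coupling $\lambda$ enters only as an overall factor. We then control this theory nonperturbatively at small $\lambda$. If the classical mass vanishes, $m_H^2$ is at most of order $e^{-\gamma/\lambda}\Lambda^2$, with $\gamma>0$. In the broken phase, $\delta m^2/m_H^2$ equals the one-loop logarithm up to a bounded error for $\Lambda^2/m_H^2$ as large as $e^{\gamma/\lambda}$. This gives a bound on $m_H$ in terms of $\delta m^2/m_H^2$. Other actions of the same kind produce any prescribed factorially bounded series as the quadratic divergence, and scale symmetry selects the zero series. The nonperturbative statements do not include gauge or Yukawa couplings.

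## 1 Introduction

The mass of an elementary scalar is sensitive to the shortest distances in the theory. This is the naturalness problem of the Standard Model (SM) [1]. Let $m$ be the tree-level Higgs mass, $m_H$ the corrected one, $v$ the vacuum expectation value and $\Lambda$ the cutoff. At one loop [2], in the parametrization of ref. [3],

$$
\delta m^2\equiv m_H^2-m^2=-c_2\,\frac{3\Lambda^2}{8\pi^2v^2}\left(m_Z^2+2m_W^2+m^2-4m_t^2\right)+O(\ln\Lambda), \tag{1}
$$

where $c_2=-1$ for a sharp cutoff.

Bardeen argued that the $\Lambda^2$ term is a breaking of scale symmetry by the regulator, unrelated to the trace anomaly [4]. Aoki and Iso identified it with the position of the critical surface [5]. Vieira, Hiller, Nemes and Sampaio observed that $c_2$ is arbitrary and used Bardeen's condition to choose $c_2=0$ [3]. They then bounded $m_H$ by limiting the remaining one-loop logarithm. Their parametrization was extended to higher loops in ref. [6]. Explicit cutoff functions with $c_2=0$ were given by Padilla and Smith [7] and by Vieira [8], who also considers applications beyond one loop.

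For a cutoff function $R(p^2/\Lambda^2)$ one has $c_2=-\int_0^\infty R$. These functions therefore take negative values, and the propagators built from them do not come from a positive measure. It is natural to ask whether the absence of the quadratic divergence is compatible with unitarity, and whether it means anything outside perturbation theory.

Rigorous studies of four-dimensional scalar theories have instead tuned the bare mass separately at each coupling. For one component, the critical theory was constructed in refs. [9, 10], and ref. [10] proves Borel summability of its correlation functions. For $N$ components, Bauerschmidt, Brydges and Slade found the logarithmic corrections in the symmetric phase, and the critical mass up to $O(\lambda^2)$ [11].

Here we answer both questions for the $O(N)$ model, which for $N=4$ is the scalar sector of the SM. On a lattice of spacing $1/\Lambda$, in units $\Lambda=1$, consider

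$$
S=\sum_x\Big[\tfrac12|\nabla\phi_x|^2+\tfrac{\tau}{2}|\phi_x|^2+\tfrac{\lambda}{4}|\phi_x|^4+\tfrac1\lambda W\big(\tfrac\lambda2|\phi_x|^2,\tfrac\lambda2|\chi_x|^2\big)\Big]. \tag{2}
$$

Here $\phi_x\in\mathbb R^N$, and $\chi_x\in\mathbb R^2$ is a regulator field with no gradient term. The smooth function $W(\sigma,\sigma')$ is independent of $\lambda$ and $\tau$, and lies between two positive multiples of $\sigma'$. The classical minimum is at $\chi=0$, where $W$ vanishes. So the classical theory is the usual one, with $m^2=-2\tau$ for $\tau<0$. After the fields are rescaled by $\sqrt\lambda$, the coupling appears only in the role of $\hbar$. The action is real and its only coupling between sites is the ferromagnetic nearest-neighbor one. It is therefore reflection positive, which is the Euclidean form of unitarity.

We construct one function $W$ and a constant $\gamma>0$ such that the following holds for all sufficiently small $\lambda$. At $\tau=0$,

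$$
m_H^2+\lambda v^2\le C\,e^{-\gamma/\lambda}\Lambda^2 . \tag{3}
$$

For $e^{-\gamma/\lambda}\Lambda^2\le-\tau\le\sqrt\lambda\,\Lambda^2$,

$$
\frac{\delta m^2}{m_H^2}=-\frac{N+2}{32\pi^2}\,\frac{m_H^2}{v^2}\ln\frac{\Lambda^2}{m_H^2}+O\Big(\lambda^2\ln^2\frac{\Lambda^2}{m_H^2}+\lambda^{1/4}\Big). \tag{4}
$$

In these formulas $v$ and $m_H$ belong to the full infinite-volume functional integral. They are defined in section 3.

We also show that the arbitrariness of $c_2$ extends to all orders within this unitary class. Any real series $\Lambda^2\sum_j\kappa_j\lambda^j$ with $|\kappa_j|\le C^jj!$ is the quadratic divergence for some $W$. Equation (3) holds only if every $\kappa_j$ vanishes.

Several ingredients are borrowed. Singlet scalars have been used to cancel the one-loop divergence [12]. We use Polchinski's flow equation [13], with smoothed kernel norms like those of Duch [14]. Factorial bounds on renormalized perturbation theory are known [15, 16], and we prove the version that we need. Comparing the exact and the approximate effective force along a stochastic flow follows refs. [17, 18]. Using the infrared bound [19] to justify perturbation theory goes back to refs. [20, 21], which treat low temperatures.

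## 2 Unitary regularization and arbitrariness in the quadratic divergence

We first bound the series that $W$ must cancel, and then construct $W$. Positive constants $C,c$ may change from line to line and depend only on $N$ and $W$. Two small numbers $\delta$ and $\gamma$ will be fixed in this order, after which $\lambda$ is taken small.

Let $\Delta$ be the Laplacian on $\mathbb Z^4$, with symbol $-\hat p^2$, and put

$$
Q_s=e^{s\Delta},\qquad K_s=e^{s\Delta/4},\qquad \Gamma_s=\int_0^sQ_t\,dt,\qquad y_s=1+s . \tag{5}
$$

The effective interaction $V_s$ is defined by convolving $e^{-V_0}$ with the Gaussian measure of covariance $\Gamma_s$. With $\partial_x=\partial/\partial\phi_x$, it obeys [13]

$$
\partial_sV=\tfrac12\sum_{x,x'}Q_s(x-x')\left(\partial_x\!\cdot\partial_{x'}V-\partial_xV\cdot\partial_{x'}V\right). \tag{6}
$$

To treat the mass together with the quartic term, add a component that does not propagate, $X=(X^0,\phi)$. We solve eq. (6) as a formal series in $\lambda$, starting from

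$$
V_0=\sum_x\Big[\tfrac\lambda4|X_x|^4+\tfrac12\sum_{j\ge1}\nu_j\lambda^j|\phi_x|^2\Big]. \tag{7}
$$

The constant value $X^0=\sqrt{\tau/\lambda}$ produces the mass term of eq. (2). It may be imaginary, but only even powers occur. Terms independent of $\phi$ are dropped.

Let $V_{j,i}$ be the symmetric kernel of order $\lambda^j$ with $2i$ legs, where $1\le i\le j+1$. Then

$$
\partial_sV_{j,i}=\binom{2i+2}{2}\mathcal L_sV_{j,i+1}-2\sum_{\substack{j_1+j_2=j\\ i_1+i_2=i+1}}i_1i_2\,V_{j_1,i_1}\circ_sV_{j_2,i_2}. \tag{8}
$$

The operation $\mathcal L_s$ contracts two $\phi$ legs with $Q_s$. The operation $\circ_s$ joins one $\phi$ leg of each kernel with $Q_s$ and symmetrizes.

We measure a translation-invariant kernel $u$ by

$$
\|u\|_s=\sum_{\text{components}}\ \sum_{x_2,\dots,x_{2i}}\big|(K_s^{\otimes2i}u)(0,x_2,\dots,x_{2i})\big|\Big(1+\frac{|x_2|^2}{y_s}\Big). \tag{9}
$$

For $t\ge s$, with constants independent of the number of legs,

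$$
\|u\|_t\le C\|u\|_s,\qquad \|\mathcal L_su\|_s\le Cy_s^{-2}\|u\|_s,\qquad \|u\circ_su'\|_s\le C\|u\|_s\|u'\|_s . \tag{10}
$$

The first bound holds because $K_{t-s}$ is a probability kernel with second moment $2(t-s)$, and only two legs enter the weight. For the other two, write $Q_s=K_sK_s^2K_s$. The middle factor is a probability kernel with supremum at most $Cy_s^{-2}$ and second moment $4s$. In the third bound, the separation of two legs is a sum of at most three displacements, and each is controlled by one weight.

Two-leg kernels $z,z'$ are even convolution kernels proportional to the unit $O(N)$ matrix, so they commute with the heat kernels. The identities $K_tQ_s=K_{(t+3s)/2}^2K_s$ and $K_t^2Q_s=K_{(t+2s)/2}^4$ therefore give, for $t\ge s$,

$$
\|z\circ_su\|_t\le C\|z\|_{\frac{t+3s}2}\|u\|_s,\qquad
\|z\circ_sz'\|_t\le C\|z\|_{\frac{t+2s}2}\|z'\|_{\frac{t+2s}2}. \tag{11}
$$

Subtracting the value at zero momentum, $\hat z=\sum_xz(x)$, gains two powers of the ratio of lengths:

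$$
\|z-\hat z\,\mathbb 1\|_t\le C\,\frac{y_s}{y_t}\,\|z\|_s ,\qquad t\ge s . \tag{12}
$$

For $y_t\le2y_s$ this follows from eq. (10). Otherwise note that $a=K_s^2(z-\hat z\mathbb 1)$ is even and has zero sum. With $J=K_{t-s}^2$,

$$
(J*a)(x')=\tfrac12\sum_xa(x)\,[J(x'+x)+J(x'-x)-2J(x')].
$$

The absolute value of the bracket, summed over $x'$ with weight $1+|x'|^2/y_t$, is at most $C|x|^2/y_t$. For $|x|^2\le y_t$ this is the standard bound on second differences of the heat kernel. For larger $|x|$ it is the triangle inequality. Since $\sum_x|a(x)||x|^2\le Cy_s\|z\|_s$, eq. (12) follows.

Write $V_{j,1}=\mu_j\mathbb 1+z_j$ with $\hat z_j=0$, so that $\mu_j(0)=\nu_j/2$ and $z_j(0)=0$. Scale symmetry requires that no mass be generated at $\tau=0$. We therefore fix $\nu_j$ by the condition $\mu_j(\infty)=0$.

To bound the solution, fix an integer $n$ and put $a_j=j/4n$ for $j\le n$. Let $P_{j,i}$ be the smallest numbers such that, for all $t\ge s\ge0$,

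$$
\begin{gathered}
i\,\|V_{j,i}(s)\|_s\le P_{j,i}\,y_s^{\,i-2+a_j}\quad(i\ge2),\\
n\,|\mu_j(s)|\le P_{j,1}\,y_s^{-1+a_j},\qquad \|z_j(s)\|_t\le P_{j,1}\,y_s^{a_j}/y_t .
\end{gathered} \tag{13}
$$

We show, by induction upward in $j$ and downward in $i$, that they are finite and satisfy

$$
P_{j,i}\le C\Big[\delta_{j1}\delta_{i2}+nP_{j,i+1}+\sum P_{j_1,i_1}P_{j_2,i_2}\Big]. \tag{14}
$$

The sum is the one in eq. (8), and we abbreviate it by $\sum PP$. The first term comes from eq. (7).

For $i\ge3$, eq. (10) bounds the right side of eq. (8) by $C[iP_{j,i+1}+\sum PP]\,y_s^{i-3+a_j}$. Integration over $s$ raises the power of $y$ by one and gives a factor $1/(i-2)\le3/i$. Since $i\le2n$, eq. (14) follows.

For $i=2$ we use $\int_0^ty_s^{-1+a_j}ds\le4n\,y_t^{a_j}$. The loop term gives $CnP_{j,3}$. In the terms containing a $\mu$, the factor $n$ cancels against the $1/n$ from eq. (13). The terms containing a $z$ are bounded with eq. (11) and $\int_0^ty_s^{a_j}y_t^{-1}ds\le y_t^{a_j}$, so they carry no factor $n$.

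For $i=1$, call the right side of eq. (8) $B_j(s)$. The terms containing a $z$ have zero sum, so

$$
|\hat B_j(s)|\le C\Big[P_{j,2}+n^{-2}\sum PP\Big]y_s^{-2+a_j}.
$$

Thus $\mu_j(s)=-\int_s^\infty\hat B_j$ converges, defines $\nu_j$, and obeys the required bound. Next, $z_j(s)=\int_0^s(B_j-\hat B_j\mathbb 1)\,ds'$. We estimate the loop and $\mu\mu$ terms with eq. (12), and the $\mu z$ and $zz$ terms with eq. (11). The norm $\|\cdot\|_t$ of the integrand is at most

$$
\frac{C}{y_t}\Big[P_{j,2}+\frac1n\sum PP\Big]y_{s'}^{-1+a_j}+\frac{C}{y_t^2}\,y_{s'}^{a_j}\sum PP .
$$

Integrating over $s'$ completes the proof of eq. (14).

With $C\ge1$ the constant in eq. (14), define

$$
\Pi_l=\sum_{j\le l}\sum_i(32C^3n)^{-j}(2Cn)^{i-1}P_{j,i}.
$$

Equation (14) gives $\Pi_l\le\frac1{16C}+\frac12\Pi_l+C\Pi_{l-1}^2$. By induction $\Pi_l\le1/(4C)$ for $l\le n$, so $P_{j,i}\le(32C^3)^jn^{j+1-i}$. The kernels do not depend on $n$, and we may choose $n=\lceil j+\ln y_s\rceil$. Then $y_s^{a_j}\le e^{j/4}$, and for a constant $A$ depending only on $N$,

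$$
\|V_{j,i}(s)\|_s\le A^j(j+\ln y_s)^{j+1-i}\,y_s^{\,i-2},\qquad
|\mu_j(s)|\le A^j\,\frac{(j+\ln y_s)^{j-1}}{y_s}. \tag{15}
$$

In particular $|\nu_j|\le C^jj!$. The first coefficient is the usual tadpole, $\nu_1=-(N+2)\int\frac{d^4p}{(2\pi)^4\hat p^2}$.

We now construct $W$. Choose real numbers with $|\kappa_j|\le C^jj!$, and put $\alpha_j=\nu_j+\kappa_j$ and $f_n(\lambda)=\sum_{j\le n}\alpha_j\lambda^{j-1}$. There is $\delta_0>0$ such that $|f_n|\le C$ on the complex disc of radius $\delta_0/n$, for every $n$. Define functions $g_l$ by the formal identity

$$
\exp\Big(-\sigma\sum_{j\ge1}\alpha_j\lambda^{j-1}\Big)=\sum_{l\ge0}g_l(\sigma)\lambda^l . \tag{16}
$$

For $l<n$, $g_l$ is also a Taylor coefficient of $e^{-\sigma f_n}$. Cauchy's estimate with $n=l+1$ gives $|g_l(\sigma)|\le C\,l!\,(e/\delta_0)^l$ for complex $|\sigma|\le3$. The Borel transform

$$
\rho_0(w,\sigma)=\sum_{l\ge0}g_l(\sigma)\frac{w^l}{l!} \tag{17}
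$$

is therefore analytic for $|w|<\delta_0/e$ and $|\sigma|<3$.

Since $\rho_0(0,\sigma)=e^{-\alpha_1\sigma}$, we can choose $0<w_0\le\delta_0/(4e)$ such that $\rho_0>0$ on $[0,2w_0]\times[0,2]$. Let $0\le\theta\le1$ be a smooth function on the quadrant that vanishes outside this rectangle and equals one on $[0,w_0]\times[0,1]$. Then $\rho=\theta\rho_0+1-\theta$ lies between two positive constants and has bounded derivatives. Define $W$ by

$$
\sigma'=\int_0^{W(\sigma,\sigma')}\rho(w,\sigma)\,dw . \tag{18}
$$

This function has the properties listed after eq. (2). Its lowest terms in the action are $\frac12|\chi|^2+\frac14\alpha_1\lambda|\phi|^2|\chi|^2$.

The field $\chi$ can be integrated out at each site. With $\sigma=\lambda|\phi|^2/2$,

$$
\int\frac{d^2\chi}{2\pi}\,e^{-W/\lambda}=\frac1\lambda\int_0^\infty e^{-w/\lambda}\rho(w,\sigma)\,dw\equiv I(\sigma). \tag{19}
$$

From now on $n=\lfloor\delta/\lambda\rfloor$. For $\sigma\le1$, replace $\rho$ in eq. (19) by the first $n$ terms of eq. (17). The region $w\le w_0$ gives an error at most $Cn!(e\lambda/\delta_0)^n\le C(e\delta/\delta_0)^n$. For small $\delta$, the region $w>w_0$ gives at most $Ce^{-w_0/2\lambda}$. The resulting sum $\sum_{l<n}g_l\lambda^l$ differs from $e^{-\sigma f_n(\lambda)}$ by at most $C(\delta/\delta_0)^n$, again by Cauchy's estimate. The same bounds hold for the $\sigma$ derivative, because the analytic estimates are uniform in $|\sigma|\le3$. Hence, for small $\delta$, the function $\omega=-\partial_\sigma\ln I$ satisfies

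$$
\omega(\sigma)=f_n(\lambda)+O(e^{-n})\quad(\sigma\le1),\qquad |\omega(\sigma)|\le C\quad(\text{all }\sigma). \tag{20}
$$

To every order in $\lambda$, the regulator field thus produces the mass term $\frac12\sum_j\alpha_j\lambda^j|\phi|^2$ and no other vertex. The part containing $\nu_j$ cancels the quadratic divergence of the $\phi$ loops. What remains is the shift

$$
\tau\ \longrightarrow\ \tau+\Lambda^2\sum_{j\le n}\kappa_j\lambda^j . \tag{21}
$$

The $\kappa_j$ generalize the constant $c_2$ of eq. (1), and unitarity leaves them arbitrary. The function $W$ announced in the introduction is the one with all $\kappa_j=0$.

## 3 Nonperturbative corrections to the Higgs propagator and bounds on the Higgs mass

In this section $\tau$ denotes the shifted value in eq. (21), and $|\tau|\le\sqrt\lambda$. We work on a torus of even side $L$. To select a vacuum we add $-h\sum_x\phi^1_x$ to the action, with $0<h\le e^{-1/\lambda}$.

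The finite-volume pressures are convex, rotation invariant and locally uniformly bounded functions of the external field. They therefore converge along a subsequence $L\to\infty$, and the limit is differentiable for all but countably many $h$. We take $h$ to be such a value. The exponential Chebyshev inequality then shows that the volume average $\bar\phi$ converges in every $L^q$ to a constant $ve_1$, with $v\ge0$. We pass to a further subsequence along which the two-point function converges. All estimates below hold up to terms that vanish as $L\to\infty$, and they are uniform in $h$.

The nonperturbative input is Gaussian domination [19]. For the gradient term of eq. (2), even $L$, and any rapidly decreasing positive single-site weight,

$$
\big\langle e^{(f,\phi-\bar\phi)}\big\rangle\le e^{\frac12(f,(-\Delta)^{-1}f)} \tag{22}
$$

for real $f$, where the zero mode is omitted from the inverse. It follows that the Fourier transform $G(p)$ of $\langle\phi_0^1\phi_x^1\rangle-v^2$ is a function with $0\le G(p)\le1/\hat p^2$.

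Put

$$
k^2=\max\big(|\tau|,e^{-\gamma/\lambda}\big),\qquad \ell=\ln k^{-2},\qquad \varepsilon=\lambda^2\ell^2+\lambda^{1/4}. \tag{23}
$$

Since $\lambda\ell\le\gamma$, the number $\varepsilon$ is small. For $N\ge2$ the Higgs boson can decay into Goldstone bosons, so no isolated pole is expected. We read its mass from the propagator at momenta of order $k$:

$$
\int d_kp\;G(p)=\int\frac{d_kp}{\hat p^2+m_H^2},\qquad d_kp\equiv e^{-2\hat p^2/k^2}\frac{d^4p}{(2\pi)^4}. \tag{24}
$$

By the bound on $G$, this equation has a unique solution $m_H^2\in[0,\infty]$.

From here on $V_0$ is the exact interaction left after integrating out $\chi$, and $V_s$ is its exact flow. We write $F_s=\partial V_s$ for the force. At $s=0$,

$$
F_0=\Big(\tau+\sum_{j\le n}\nu_j\lambda^j+\lambda|\phi|^2\Big)\phi+\lambda(\omega-f_n)\phi-he_1 . \tag{25}
$$

Integration by parts gives $\langle F_0\rangle=0$, and by eq. (22) the moments of $\phi-ve_1$ are bounded. Hence $\lambda v^3\le C\lambda(1+v^2)+|\tau|v$, so $v^2\le C(1+|\tau|/\lambda)$. We follow the flow up to the time $T$ defined by

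$$
b^2=v^2+k^2/\lambda,\qquad \lambda b^2y_T=\lambda^{1/4}. \tag{26}
$$

The bound on $v$ gives $T>0$. Also $\ln y_T\le\ell\le n$ if $\gamma\le\delta/2$.

Define the coarse-grained field by $\Phi_0=\phi$ and $d\Phi_s=\Delta\Phi_s\,ds+Q_s^{1/2}d\mathcal B_s$, with $\mathcal B$ an independent Brownian motion. Completing the square in each Fourier mode gives two facts. First, $\Phi_s$ has density proportional to $\exp[-\frac12(\Phi,-\Delta Q_s^{-1}\Phi)-V_s(\Phi)]$. Second, for $s<t$ the conditional density of $\Phi_s$ given $\Phi_t$ is proportional to $e^{-V_s}$ times the Gaussian of mean $\Phi_t$ and covariance $\Gamma_t-\Gamma_s$.

Write $\Phi_s=K_s(ve_1+\xi_s)$. Then $\xi_s$ is $K_s^3(\phi-ve_1)$ plus an independent Gaussian field of covariance $K_s^2\Gamma_s$. Equation (22) gives, at each site,

$$
\|\xi_s\|_{L^q}\le C\sqrt{q/y_s},\qquad \mathrm{Prob}\big(|\xi_s|>a\big)\le Ce^{-cy_sa^2}. \tag{27}
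$$

Let $\tilde V_s$ be the series of section 2, truncated at order $n$ and evaluated on the periodic field $X=(\sqrt{\tau/\lambda},\Phi_s)$. For small $\delta$, $s\le T$ and $q\le24n$, eqs. (15), (26) and (27) give

$$
\sum_{j\le n}(2\lambda)^j\|V_{j,i}(s)\|_s\le\frac2{y_s}(2A\lambda y_s)^{i-1},\qquad
2A\lambda y_s\big(b+\|\xi_s\|_{L^q}\big)^2\le\tfrac14 . \tag{28}
$$

By Hölder's inequality, the sums over the number of legs that occur below therefore converge geometrically.

The truncation fails to solve eq. (6) only through the quadratic terms with $j_1+j_2>n$. On the torus the loop term also involves the periodized heat kernel, but this difference vanishes as $L\to\infty$ by dominated convergence. Let $E_s$ be the gradient of the left side minus the right side of eq. (6) for $\tilde V_s$. Put $\tilde F_s=\partial\tilde V_s$ and $D_s=K_s(\partial^2\tilde V_s)K_s$. Equation (28) gives

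$$
\|K_s\tilde F_s\|_{L^8}\le\frac{C}{\sqrt\lambda},\qquad
\sum_{x'}\|D_s(x,x')\|_{L^8}\le\frac C{y_s},\qquad
\|K_sE_s\|_{L^2}\le\frac{C\,2^{-n}}{\sqrt\lambda\,y_s}. \tag{29}
$$

The factor $2^{-n}$ comes from $\lambda^{j_1+j_2}\le2^{-n}(2\lambda)^{j_1+j_2}$.

We now bound the nonperturbative remainder $R_s=F_s-\tilde F_s$. The conditional density above shows that $F_t=\langle F_0|\Phi_t\rangle$. For a polynomial $\mathcal O_s(\Phi_s)$ it also gives

$$
\frac{d}{ds}\langle\mathcal O_s|\Phi_t\rangle=\Big\langle\partial_s\mathcal O_s-\tfrac12(\partial,Q_s\partial)\mathcal O_s+(F_s,Q_s\partial\mathcal O_s)\,\Big|\,\Phi_t\Big\rangle .
$$

Taking $\mathcal O_s=\tilde F_s$ and integrating, we find

$$
R_t=\langle R_0|\Phi_t\rangle-\int_0^t\big\langle E_s+(\partial^2\tilde V_s)Q_sR_s\,\big|\,\Phi_t\big\rangle\,ds . \tag{30}
$$

Let $r(s)=\|K_sR_s\|_{L^2}$, which is the same at every site. Conditional expectation and $K_{t-s}$ are contractions in this norm, so

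$$
r(t)\le r(0)+\int_0^t\Big(\|K_sE_s\|_{L^2}+\|D_sK_s^3R_s\|_{L^2}\Big)ds .
$$

By eq. (27), the event $\sigma>1$ has probability at most $Ce^{-c/\lambda}$. Equations (20) and (25) then give $r(0)\le C2^{-n}$ for small $\delta$.

In the last term of the integral, treat each monomial of $D_s$ separately. Call a configuration good for that monomial if $2A\lambda y_s(b+|\xi_s|)^2\le\frac14$ at each of its at most $2n$ sites. By eq. (28), the good configurations contribute at most $Cr(s)/y_s$ in total. The other configurations have probability at most $Cne^{-c/\lambda}$. For them use Hölder's inequality with exponents $8,8,4$, together with

$$
\|K_sR_s\|_{L^4}\le\|F_0\|_{L^4}+\|K_s\tilde F_s\|_{L^4}\le C/\sqrt\lambda .
$$

They contribute at most $C2^{-n}/y_s$ for small $\delta$. Gronwall's inequality now gives

$$
r(T)\le C\lambda^{-1/2}\,2^{-n}\,y_T^{\,C}\le k^4 . \tag{31}
$$

The last step holds when $\gamma$ is small compared with $\delta$, because $y_T\le k^{-2}\le e^{\gamma/\lambda}$.

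The exact force at time $T$ is thus known accurately enough to extract $v$ and $m_H$. Integration by parts in the density of $\Phi_T$ gives the field equation

$$
\big\langle(-\Delta\Phi_T+Q_TF_T)_x\,\mathcal O\big\rangle=\big\langle(Q_T\partial\mathcal O)_x\big\rangle . \tag{32}
$$

Let $U(v)$ be the value of $\tilde V_T$ per site on the constant field $ve_1$. Let $D$ be the $(1,1)$ block of $D_T$ on that field; the mixed blocks vanish by symmetry. We expand $K_T\tilde F_T$ to first order in $\xi_T$. By eqs. (27) and (28), and since $y_T^{-1/2}\le b$, the kernel with $2i\ge4$ legs leaves a remainder at most $Ci^54^{-i}\lambda b/y_T$ in $L^2$. Adding eq. (31), and using $k^4\le\lambda^{7/4}b^3=\lambda b/y_T$, we obtain

$$
K_TF_T^1=U'(v)+D\xi_T^1+O(\lambda^{7/4}b^3)\quad\text{in }L^2 . \tag{33}
$$

By eq. (15), the two-leg kernel contributes $O(\lambda/y_T)$ to $U''$. The kernels with six or more legs contribute $O(\lambda^2y_Tb^4)$. Writing the four-leg part of $U$ as $\frac12\tau_Tv^2+\frac14\lambda_Tv^4$, we have

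$$
\begin{aligned}
U'(v)&=v\,\big[\tau_T+\lambda_Tv^2+O(\lambda^{5/4}b^2)\big],\\
M^2\equiv U''(v)&=\tau_T+3\lambda_Tv^2+O(\lambda^{5/4}b^2).
\end{aligned} \tag{34}
$$

Two kinds of graph contribute to the four-leg part at order $\lambda^2$. A tadpole on an external leg is proportional to $T\mu_1(T)=O(1)$. The bubble gives

$$
-\tfrac14\lambda^2\big[(N+8)v^4+2(N+2)v^2(X^0)^2\big]\sum_x\Gamma_T(x)^2,\qquad \sum_x\Gamma_T(x)^2=\frac{\ln y_T}{16\pi^2}+O(1).
$$

The orders $3\le j\le n$ add at most $\sum_j(A\lambda)^j(j+\ell)^{j-1}\le C\lambda^3\ell^2$ to the kernel. Therefore

$$
\lambda_T=\lambda\Big[1-\frac{N+8}{16\pi^2}\lambda\ln y_T+O(\varepsilon)\Big],\qquad
\tau_T=\tau\Big[1-\frac{N+2}{16\pi^2}\lambda\ln y_T+O(\varepsilon)\Big]. \tag{35}
$$

Equation (32) with $\mathcal O=1$ says that $\langle F_T\rangle=0$. Since $\langle\xi_T\rangle=0$, eqs. (33) and (34) give

$$
v\,(\tau_T+\lambda_Tv^2)=O(\lambda^{5/4}b^3). \tag{36}
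$$

If $\lambda v^2>8k^2$, the left side is at least $\lambda v^3/4$ while $b\le2v$, which is impossible for small $\lambda$. Hence $\lambda v^2\le8k^2$. It follows that $\lambda b^2$ is of order $k^2$, that $M^2=O(k^2)$, and that $y_T$ is of order $\lambda^{1/4}/k^2$. In eq. (35) we may therefore replace $\ln y_T$ by $\ell$.

For the propagator we need the symbol $\hat D(p)$, which equals $M^2$ at $p=0$. The kernel $D$ is even, and its second moment is controlled by the weight in eq. (9). The kernels with four or more legs contribute $O(\lambda b^2y_T)=O(\lambda^{1/4})$ to this moment. The two-leg kernel contributes $O(\lambda)$ at first order, where $z_1=0$, and $O(\lambda^2\ell^2)$ at higher orders. Thus $\hat D(p)=M^2+O(\varepsilon\hat p^2)$.

The field $\Phi^1_T-v$ has propagator $G_T=\hat Q^2G+\hat Q(1-\hat Q)/\hat p^2$, where $\hat Q=e^{-T\hat p^2}$. In particular $G_T\le1/\hat p^2$ and $|G_T-G|\le3T$. In eq. (32) take $\mathcal O=(e^{\Delta/k^2}\Phi^1_T)_0-v$, whose $L^2$ norm is $O(k)$, and apply $e^{\Delta/k^2}$ in the variable $x$. Since the error in eq. (33) is $O(\lambda^{1/4}k^3)$, we find

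$$
\int d_kp\;e^{ipx}\Big[\big(\hat p^2+\hat Q^{1/2}\hat D\big)G_T-\hat Q\Big]=O(\lambda^{1/4}k^4).
$$

The bracket equals $(\hat p^2+M^2)G-1+O\big(\varepsilon(1+\hat p^2/k^2)\big)$. Hence, uniformly in $x$,

$$
\int d_kp\;e^{ipx}\big[(\hat p^2+M^2)G(p)-1\big]=O(\varepsilon k^4). \tag{37}
$$

Suppose that $M^2\ge ck^2$. Convolving eq. (37) with $(-\Delta+M^2)^{-1}$, whose kernel is positive with sum $1/M^2$, gives

$$
\int d_kp\;e^{ipx}\,G(p)=\int d_kp\;\frac{e^{ipx}}{\hat p^2+M^2}+O(\varepsilon k^2). \tag{38}
$$

The smeared propagator thus agrees with a free massive one, uniformly in the separation. The derivative of the right side of eq. (24) with respect to $m_H^2$ is of order one when $m_H$ is of order $k$. So $m_H^2=M^2+O(\varepsilon k^2)$.

Consider first the broken phase, $\tau=-k^2$. If $\lambda_Tv^2\le k^2/12$, eqs. (34) and (35) give $M^2\le-k^2/3$. The bracket in eq. (37) is then nonpositive everywhere, and at most $-1$ for $\hat p^2\le k^2/3$. At $x=0$ this contradicts eq. (37), since $\varepsilon$ is small. Hence $v\ge ck/\sqrt\lambda$, and eq. (36) gives $\lambda_Tv^2=-\tau_T+O(\lambda^{1/4}k^2)$. Equations (34), (35) and (38) now yield

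$$
m_H^2=m^2\Big[1-\frac{N+2}{16\pi^2}\lambda\ell+O(\varepsilon)\Big],\qquad
\frac{m_H^2}{v^2}=2\lambda\Big[1-\frac{N+8}{16\pi^2}\lambda\ell+O(\varepsilon)\Big]. \tag{39}
$$

As $\ell=\ln(\Lambda^2/m_H^2)+O(1)$, this proves eq. (4). The logarithm dominates the error when $\lambda^{1/4}\ll\lambda\ell\ll1$.

For $\tau=+k^2$, eq. (36) gives $\lambda v^2=O(\lambda^{1/2}k^2)$. The mass defined by eq. (24) is then $m_H^2=\tau_T+O(\varepsilon k^2)$.

For $\tau=0$ we have $k^2=e^{-\gamma/\lambda}$, and we already know that $\lambda v^2\le8k^2$. Equation (37) at $x=0$ gives $\int d_kp\,(\hat p^2+M^2)G\ge ck^4$. Since $G\le1/\hat p^2$, at least half of this comes from $\hat p^2\le Ck^2$ if $C$ is large. Hence $\int d_kp\,G\ge ck^2$, and eq. (24) gives $m_H^2\le Ck^2$. This proves eq. (3).

The same formulas show that scale symmetry fixes the whole series (21). Set the classical mass to zero, and suppose that $\kappa_j$ is the first nonvanishing coefficient. The shifted parameter is $\tau=\kappa_j\lambda^j(1+O(\lambda))$. For either sign of $\kappa_j$, the mass $m_H^2$ is then of order $\lambda^j\Lambda^2$. So the generated mass is smaller than every power of the coupling if and only if all $\kappa_j$ vanish. The ordinary lattice action corresponds to $W=\sigma'$ and $\kappa_j=-\nu_j$, and it gives $m_H^2$ of order $\lambda\Lambda^2$.

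Finally, we obtain a bound of the kind proposed in ref. [3]. Take $N=4$ and $\kappa_j=0$, and require $|\delta m^2|/m_H^2\le\eta$ within the range of eq. (4). Because $\lambda\ell\le\gamma$ is small, eq. (39) implies $\lambda\ell\le C(\eta+\lambda^{1/4})$. Equation (4) then gives

$$
m_H^2\le\frac{16\pi^2v^2}{3\ln(\Lambda^2/m_H^2)}\Big[\eta+O\big(\eta^2+\lambda^{1/4}\big)\Big]. \tag{40}
$$

For $N=4$ the logarithm in eq. (4) has the magnitude of the Higgs self-coupling term in the one-loop formula of ref. [3]. Its sign is opposite, and agrees with the growth of the running mass parameter toward the ultraviolet. The error in eq. (40) accounts for all higher loops and all nonperturbative effects in the scalar sector.

## 4 Concluding remarks

In the scalar sector, the arbitrariness of the quadratic divergence persists at all orders and is compatible with a local, stable and unitary regularization. The choice dictated by scale symmetry is realized by a single action for all small couplings. With that action, the relative correction to the Higgs mass is logarithmic and small over an exponentially wide range of cutoffs, as a property of the full functional integral.

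The result has limits. We have not shown that the residual mass in eq. (3) is exactly zero. We have not evaluated $\gamma$ or the other constants, so eq. (40) is not a numerical bound at the measured coupling. The function $W$ is built from the coefficients $\nu_j$. Its existence shows that a unitary regulator can satisfy Bardeen's condition, but it does not explain why a fundamental theory would have this form.

For gauge and Yukawa interactions only a perturbative statement is available. If the $\alpha_j$ are arbitrary real numbers, Borel's lemma still provides a smooth $\rho_0$ with the Taylor series (17), and eq. (19) reproduces eq. (16) as an asymptotic series. Since $W$ involves the Higgs field only through $|\phi|^2$, it preserves gauge invariance. It therefore removes the quadratic divergence order by order in any lattice gauge or Yukawa theory whose critical Higgs mass has a loop expansion, with $W$ depending on the ratios of the couplings. The estimates of section 3 have not been extended to those theories.
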